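\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\def\xx{\mathbf{x}}
\def\CR{\mathrm{E}}

\begin{document}

\begin{frontmatter}

\title{Repetitions and factor complexity of Thue-Morse-like sequences in Parry numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the sum of digits modulo $m$ in the numeration system of a simple Parry number with R\'enyi expansion $t=t_1\cdots t_p$. We prove that its asymptotic critical exponent is $2$ if and only if $m\geq t_1+\dots+t_p$, and we bound its overlaps in that case. For $t=10^{k-2}1$ and $m=2$, the bound was conjectured by Shallit and proved by Dvo\v r\'akov\'a, Kreczman and Pelantov\'a. For $t=10^{k-2}1$ and every $m$, we find the factor complexity at every length and the longest overlapping repetition of every period. We extend the theorem of these authors on the first difference of complexity to a larger class of numeration systems, show that it does not extend to all of them, and solve their problem on sums of two integers.
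\end{abstract}

\begin{keyword}
Thue-Morse sequence \sep Parry number \sep sum of digits \sep factor complexity \sep asymptotic critical exponent \sep overlap
\end{keyword}

\end{frontmatter}

\section{Introduction}

Dvo\v r\'akov\'a, Kreczman and Pelantov\'a \cite{DKP} recently settled two conjectures of Shallit \cite{Sha25} on the Thue-Morse-like sequences $\xx_k$. The sequence $\xx_k$ records the parity of the sum of digits in the numeration system given by $U_j=U_{j-1}+U_{j-k}$. They proved that $\xx_k$ has no factor of period $d$ and length $2d+k$, and that the first difference of its factor complexity eventually lies in $\{4k-2,4k\}$.

These numeration systems belong to a much larger family. Let $t=t_1\cdots t_p$ be a word over $\N$ with $t_p\geq1$ and
$$\sigma:=t_1+\dots+t_p\geq 2,$$
such that $t_i\cdots t_p0^{i-1}$ is lexicographically smaller than $t$ for $2\leq i\leq p$. Such words are exactly the R\'enyi expansions of unity of simple Parry numbers \cite{Par60}. Put
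\begin{equation}\label{eq:U}
\tau=\tau_1\tau_2\cdots=\bigl(t_1\cdots t_{p-1}(t_p-1)\bigr)^\omega,\qquad U_j=1+\sum_{i=1}^{j}\tau_iU_{j-i}.
\end{equation}
Thus $U_j=1$ for $j\leq0$ and $U_j=t_1U_{j-1}+\dots+t_pU_{j-p}$ for $j\geq p$. Let $s(n)$ be the sum of digits of the greedy representation of $n$ with weights $U_0,U_1,\dots$. For $m\geq2$, we study the sequence
$$\xx(t,m)=\bigl(s(n)\bmod m\bigr)_{n\geq0}.$$
For $k\geq2$ we abbreviate $\xx_{k,m}=\xx(10^{k-2}1,m)$, so that $\xx_k=\xx_{k,2}$.

The case $p=1$ of an integer base is well understood. Allouche and Shallit \cite{AS00} showed that the sequence is overlap-free exactly when $m\geq t_1$. Its critical exponent is computed in \cite{BBGL07} and its factor complexity in \cite{TS95,Sta12}. For $p\geq2$, Shallit used automata to treat $\xx_2$ \cite{Sha21} and $\xx_3$ \cite{Sha25}, and \cite{DKP} covers every $\xx_k$. Repetitions in a different sequence attached to $t$, the one coding the $\beta$-integers, are studied in \cite{DM26}.

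Our main result applies to all $t$ and all $m$. We denote by $\CR^*$ the asymptotic critical exponent.

\begin{theorem}\label{thm:main}
Let $\xx=\xx(t,m)$.
\begin{enumerate}
\item If $m\geq\sigma$, then for no $d\geq 1$ does $\xx$ have a factor of period $d$ and length $2d+U_{p-1}$. Moreover, $\CR^*(\xx)=2$.
\item If $m<\sigma$, then $\CR^*(\xx)\geq2+(t_1+1)^{1-2p}>2$.
\end{enumerate}
\end{theorem}

For $p=1$ we have $U_{p-1}=1$, which gives the theorem of \cite{AS00}. For $t=10^{k-2}1$ we have $\sigma=2$ and $U_{p-1}=k$, and the case $m=2$ is the theorem of \cite{DKP}. In the latter family we can replace both results of \cite{DKP} by exact formulas. For $j\geq0$, define $\kappa_j=(j-1)\bmod k\in\{0,\dots,k-1\}$ and
$$I_j=\{n\in\N:\ U_{j+1}<n-\kappa_j\leq U_{j+1}+U_{j-2k+2}\}.$$

\begin{theorem}\label{thm:periods}
Let $k,m\geq2$. If a non-constant factor of $\xx_{k,m}$ has period $d$ and length greater than $2d$, then $d=U_j$ for some $j\geq1$. For every $j\geq1$, the longest non-constant factor of period $U_j$ has length $2U_j+\kappa_j$. The critical exponent of $\xx_{k,m}$ is $k+1$.
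\end{theorem}

\begin{theorem}\label{thm:exact}
Let $k,m\geq2$. The factor complexity of $\xx_{k,m}$ satisfies $\CC(1)=m$, $\CC(2)=m^2$ and, for every $n\geq2$,
$$\Delta\CC(n)=m\cdot\min\{mn-2,\ mk-1\}+m\cdot\#\{j\geq0: n\in I_j\}.$$
In particular, $\Delta\CC(n)\in\{m^2k-m,\ m^2k\}$ for all $n\geq2k+4$. This threshold is optimal for infinitely many $k$.
\end{theorem}

For $k=m=2$, this is the formula conjectured by Dekking and proved in \cite{Sha21}. The argument of \cite{DKP} concerns $m=2$ and lengths beyond a threshold quadratic in $k$.

Shallit \cite{Sha21} suggested looking for similar results in other numeration systems. The next theorem covers, for instance, the Tribonacci system $t=111$ and the systems $t=t_11$. Recall that a word is \emph{unbordered} if none of its non-empty proper prefixes is also its suffix. The words $t$ in Item~2 also appear in the study of affine complexity of codings of $\beta$-integers \cite{BMP07}.

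\begin{theorem}\label{thm:general}
Let $m\geq\sigma$ and $P=pm/\gcd(m,\sigma-1)$, and let $\CC$ be the factor complexity of $\xx(t,m)$.
\begin{enumerate}
\item We have $\Delta\CC(n)\geq m(P-1)$ for all large $n$.
\item If $t=\alpha^h1$, where $h\geq 1$ and $\alpha$ is a non-empty unbordered word, then $\Delta\CC(n)\in\{m(P-1),mP\}$ for all large $n$. Both values are taken infinitely often.
\item If $t=2020101202$, then $\Delta\CC(n)\geq m(P+1)$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

Finally, let $J_0$ and $J_1$ be the sets of positions of $0$ and of $1$ in $\xx_k$. Following a theorem of Shallit for $k=3$ \cite{Sha25}, the open problem of \cite{DKP} asks whether, for each $k\geq2$, the natural numbers belong to both $J_0+J_0$ and $J_1+J_1$. Some exceptions, such as $n=1$, are unavoidable. We find all of them.

\begin{theorem}\label{thm:sums}
Let $k\geq2$ and $n\in\N$.
\begin{enumerate}
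\item We have $n\notin J_0+J_0$ if and only if $n$ is one of the weights $U_j$ and either $n\leq2k+3$ or $n=2k+5$.
\item We have $n\notin J_1+J_1$ if and only if either $n\leq1$, or $n=(k+1)(k+6)/2$ and $2k^2+6k+13$ is not a sum of two squares of integers.
\end{enumerate}
\end{theorem}

The proofs in \cite{DKP} pass through the bispecial factors of a fixed point of a morphism. We work with the digits directly. Section~\ref{sec:carries} describes carries, and Section~\ref{sec:properties} uses them to compare $\xx(t,m)$ near two positions. Repetitions are treated in Section~\ref{sec:repetitions}, complexity in Section~\ref{sec:complexity}, and sums in Section~\ref{sec:sums}.

\section{Preliminaries}\label{sec:prelim}

We write $\xx=\xx(t,m)=x(0)x(1)\cdots$, with letters in $\Z/m\Z$, and $\xx[a,b)=x(a)\cdots x(b-1)$. Adding a constant $h$ to every letter of a word $w$ gives its \emph{translate} $w+h$.

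A word has \emph{period} $d$ if any two of its letters at distance $d$ are equal. An \emph{overlap of period $d$} is a word of period $d$ and length $2d+1$. The \emph{critical exponent} of $\xx$ is the supremum of $|w|/d$ over all factors $w$ and their periods $d$. Restricting the supremum to $d\geq n$ and letting $n\to\infty$ gives the \emph{asymptotic critical exponent} $\CR^*(\xx)$.

The \emph{factor complexity} $\CC(n)$ counts the factors of length $n$, and $\Delta\CC(n)=\CC(n+1)-\CC(n)$. A letter $h$ is a \emph{left extension} of a factor $w$ if $hw$ is a factor. The set of left extensions is denoted $\mathrm{Lext}(w)$, and $w$ is \emph{left special} if it has at least two. Summing over factors, we have (see \cite{Ca97})
\begin{equation}\label{eq:delta}
\Delta\CC(n)=\sum_{|w|=n}\bigl(\#\mathrm{Lext}(w)-1\bigr).
\end{equation}

For a word of digits we put $[d_\ell\cdots d_0]=\sum d_iU_i$ and call $d_i$ the digit in \emph{place} $i$. Such a word is \emph{admissible} if each of its suffixes is lexicographically at most the prefix of $\tau$ of the same length. We use the following classical facts \cite{Par60,Ber89}, see also \cite[Chapter~7]{Lot02}.
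\begin{itemize}
\item Up to leading zeros, the greedy representations are exactly the admissible words.
\item On admissible words of equal length, the lexicographic order agrees with the order of their values.
\item The word $\tau_1\cdots\tau_j$ is admissible. It represents $U_j-1$.
\end{itemize}
Clearly, lowering digits and taking suffixes preserve admissibility. We put
$$S=\sigma-1\qquad\text{and}\qquad T(j)=\tau_1+\dots+\tau_j,$$
so that $T(j+p)=T(j)+S$.

\section{Carries in the numeration system}\label{sec:carries}

\subsection{Levels}

The \emph{level} $v(n)$ of an integer $n\geq1$ is the place of its lowest non-zero digit. We define
$$n^+=\min\{n'>n: v(n')>v(n)\},\qquad \rho(n)=n^+-n,$$
and $c(n)=1+s(n-1)-s(n)$. We also set $v(0)=\rho(0)=\infty$.

\begin{observation}\label{obs:basic}
Let $n\geq1$ and $j=v(n)$.
\begin{enumerate}
\item For $0\leq i<U_j$, the representation of $n-U_j+i$ arises from that of $n$ by lowering the digit in place $j$ by one and writing $i$ in the lower places. Hence $v(n-U_j)\geq j$, $s(n-U_j+i)=s(n)-1+s(i)$, and $v(n-U_j+i)=v(i)$ if $i>0$. In particular, $c(n)=T(j)$.
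\item The integers $n,\dots,n^+-1$ have the same digits above place $j$, and $\rho(n)\leq U_{j+1}-U_j$. Moreover,
\begin{equation}\label{eq:copy}
v(n+i)=v(i)\quad\text{and}\quad s(n+i)=s(n)+s(i)\qquad\text{for }0<i<\rho(n).
\end{equation}
\item If $n<U_i$, then $n^+\leq U_i$. Among any $U_i$ consecutive elements of $\N$, one has level at least $i$.
\end{enumerate}
\end{observation}

\begin{proof}
The word described in Item~1 is admissible, because each of its suffixes containing place $j$ is smaller than the corresponding suffix for $n$.

The integers with prescribed digits in all places $\geq i$ form an interval of length at most $U_i$. Its first element, and no other, has level at least $i$. This proves Item~3 and, with $i=j+1$, the first sentence of Item~2. Finally, for $0<i<\rho(n)$, take the last $j+1$ digits of $n+i$ and subtract from the first of them the digit of $n$ in place $j$. The result is an admissible word of value $i$, and \eqref{eq:copy} follows.
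\end{proof}

Note that \eqref{eq:copy} also holds for $n=0$.

\subsection{The type of a carry}

Let $n\geq1$ have level $j$ and digit $\delta$ in place $j$. Write $v(n^+)=j+e+qp$ with $1\leq e\leq p$ and $q\geq0$. We call $(j,e,\delta,q)$ the \emph{type} of $n$.

\begin{lemma}\label{lem:type}
The types that occur are exactly those with $1\leq\delta\leq\tau_e$. The number $r=\rho(n)$ depends only on $j,e,\delta$, and the following hold.
\begin{enumerate}
\item If $e+j\geq p$, in particular if $j\geq p-1$, then $r$ is represented by the word
\begin{equation}\label{eq:tail}
(t_e-\delta)\,t_{e+1}\cdots t_p\,0^{e+j-p}
\end{equation}
of length $j+1$. Hence $v(n^+)-v(r)=(q+1)p$ and $c(n^+)-c(r)=(q+1)S$.
\item In all cases $1\leq s(r)\leq S$, \ $1\leq c(n^+)-c(r)-qS\leq S$, and $j-p<v(r)\leq j$. In particular, $r\geq U_{j-p+1}$.
\item Two integers of level at least $p-1$ with the same value of $\rho$ have the same level.
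\end{enumerate}
\end{lemma}

\begin{proof}
By Observation~\ref{obs:basic}, the representation of $n^+-1$ ends in $\tau_1\cdots\tau_{j+e+qp}$ and agrees with that of $n$ above place $j$. Since $\tau$ has period $p$, we get $\delta\leq\tau_e$ and
\begin{equation}\label{eq:rho}
r-1=[(\tau_e-\delta)\,\tau_{e+1}\cdots\tau_{e+j}],
\end{equation}
where the word on the right is admissible. Conversely, if $1\leq\delta\leq\tau_e$, then $n=[\tau_1\cdots\tau_{qp+e-1}\,\delta\,0^j]$ satisfies $n^+=U_{j+e+qp}$ and has type $(j,e,\delta,q)$.

If $e+j\geq p$, the last $e+j-p$ digits in \eqref{eq:rho} represent $U_{e+j-p}-1$, so \eqref{eq:tail} has value $r$. This word is admissible by the lexicographic condition on $t$ and since $t_e-\delta<t_1$. This proves Item~1. We also get $s(r)=\sigma-T(e-1)-\delta$, and this expression is a bijection from the possible pairs $(e,\delta)$ onto $\{1,\dots,S\}$. Therefore $r$ determines $e$ and $j=v(r)+p-e$. This proves Item~3, and Item~2 when $e+j\geq p$.

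If $e+j<p$, then \eqref{eq:rho} gives
$$s(r)+c(r)=s(r-1)+1\leq T(e+j)=c(n^+)-qS\leq S.$$
As $s(r)\geq1$ and $c(r)\geq0$, the first two claims of Item~2 follow. The third holds because $j<p$ and $r<U_{j+1}$.
\end{proof}

Since $\rho(U_j)\to\infty$, by \eqref{eq:copy} every prefix of $\xx+1$ occurs at $U_j$ for all large $j$. Hence the set of factors of $\xx$ is closed under translation.

\section{Properties of the sequence $\xx$}\label{sec:properties}

For $a,b\in\N$, let $L(a,b)$ be the least $i\geq1$ with $c(a+i)\not\equiv c(b+i)\pmod m$, or $\infty$ if there is none. The factors of length $\ell$ at $a$ and at $b$ are translates of each other exactly when $\ell\leq L(a,b)$. We use the following evident rules without comment.
\begin{itemize}
\item $L(a,b)=i+L(a+i,b+i)$ for $0\leq i<L(a,b)$.
\item $L(a,b)\geq\min\{L(a,n),L(n,b)\}$, with equality if these two values differ.
\item $L(n,0)\geq\rho(n)$, by \eqref{eq:copy}.
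\end{itemize}
We call $n\geq1$ \emph{hidden} if $c(n^+)\equiv c(\rho(n))\pmod m$, that is, if the carry at $n^+$ cannot be seen modulo $m$. This is equivalent to $L(n,0)>\rho(n)$, and also to $x(n^+)=x(n)+x(\rho(n))$.

In the rest of this section we assume $m\geq\sigma$.

\subsection{Comparison to the right}

\begin{lemma}\label{lem:right}
Let $y\geq1$ and $r=\rho(y)$.
\begin{enumerate}
\item If $y$ is hidden, then $v(y^+)>v(y)+p$ and $\rho(y^+)>U_{v(y)+1}$.
\item If $y$ is hidden, then $L(y,0)=r^+$. Otherwise $L(y,0)=r$. In both cases $L(y,0)\leq U_{v(y)+1}$.
\item Let $\rho(z)>r$. If $y$ is not hidden, then $L(y,z)=r$. If $y$ is hidden, then
$$L(y,z)=r+L(z+r,0)\leq r+U_{v(r)+1}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(j,e,\delta,q)$ be the type of $y$.
\begin{enumerate}
\item If $q=0$, then $1\leq c(y^+)-c(r)\leq S<m$ by Lemma~\ref{lem:type}. So a hidden $y$ has $q\geq1$, whence $v(y^+)\geq j+p+1$ and $\rho(y^+)\geq U_{j+2}$.
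\item Since $r<U_{j+1}$, we have $r^+\leq U_{j+1}$ and $v(r^+)\leq j+1\leq v(r)+p$. By Item~1, $r$ is not hidden. If $y$ is hidden, then $L(r,0)=\rho(r)<U_{j+1}<L(y^+,0)$, and thus $L(y,0)=r+L(y^+,r)=r+\rho(r)$. The other case holds by definition.
\item By \eqref{eq:copy}, we have $L(y,z)\geq r$ and $v(z+r)=v(r)$. So $L(y,z)>r$ exactly when $y$ is hidden. In that case $L(z+r,0)\leq U_{v(r)+1}\leq U_{j+1}<L(y^+,0)$, and hence $L(y^+,z+r)=L(z+r,0)$.\qedhere
\end{enumerate}
\end{proof}

We call a pair $(y,z)$ of positive integers \emph{exceptional} if $r=\rho(y)$ and $r'=\rho(z)$ satisfy $r<r'\leq r^+$ and both $y$ and $z+r$ are hidden. We put
$$W_r=\xx[0,r)\,\bigl(\xx+s(r)\bigr).$$

\begin{lemma}\label{lem:exceptional}
Let $y,z\geq1$ and $r=\rho(y)<r'=\rho(z)$.
\begin{enumerate}
\item If $L(y,z)>L(y,0)$, then $(y,z)$ is exceptional and $r^+\in\{r',(r')^+\}$.
\item If $(y,z)$ is exceptional, then $(z+r)^+=z^+$, $L(y,0)=r^+$ and $L(y,z)=r'+\rho(r'-r)$. The factor of length $L(y,z)$ at $y$ is a translate of a prefix of $W_r$.
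\item Suppose that $r'\leq r^+$, and that $S=1$ or $v(r)\geq p-1$. Then $(y,z)$ can be made exceptional by changing only the parameters $q$ in the types of $y$ and $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r'\leq r^+$, then $v(z+i)=v(i)\leq v(r)$ for $r\leq i<r'$. Hence $(z+r)^+=z^+$ and $\rho(z+r)=r'-r$. Item~2 now follows from Lemma~\ref{lem:right}, using \eqref{eq:copy} at $y$ and at $y^+$.

In Item~1 we have $L(y,0)=L(z,0)\geq r'>r$. So $y$ is hidden and $r^+=L(z,0)\in\{r',(r')^+\}$. Also $L(z+r,0)=L(y,z)-r>r'-r$, so $z+r$ is hidden.

In Item~3, both $c(y^+)-c(r)$ and $c(z^+)-c(r'-r)$ are multiples of $S$. For $S>1$ this follows from Item~1 of Lemma~\ref{lem:type} applied to $y$ and $z+r$. Raising the corresponding parameter $q$ by one adds $S$, so both can be made multiples of $m$.
\end{proof}

\subsection{Comparison to the left}

Put $\Lambda_j=\xx[0,U_j)-1$. By Observation~\ref{obs:basic}, every position $n$ of level $j$ is preceded by $\Lambda_j+x(n)$. The last $U_j$ integers below $U_{j+p}$ are represented by $\tau_1\cdots\tau_p$ followed by an arbitrary admissible word of length $j$. Hence $\Lambda_{j+p}$ ends in $\Lambda_j+S$. With $P=pm/\gcd(m,S)$, the words $\Lambda_j,\Lambda_{j+P},\Lambda_{j+2P},\dots$ are therefore suffixes of one left-infinite word $\Lambda_j^\infty$.

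\begin{lemma}\label{lem:left}
We have $\Lambda_i^\infty=\Lambda_j^\infty$ if and only if $i\equiv j\pmod P$.
\end{lemma}

\begin{proof}
Suppose the two words are equal. We may assume $i>j\geq p$. Then $n=U_i-U_j$ satisfies $L(n,0)\geq U_j$, so $v(n)\geq j-1$ by Lemma~\ref{lem:right}. If $n^+<U_i$, then $n$ is hidden and $\rho(n^+)>U_j$, which contradicts $(n^+)^+\leq U_i$. Thus $n^+=U_i$ and $\rho(n)=U_j$. Lemma~\ref{lem:type} gives $i-j=(q+1)p$. So $\Lambda_i$ ends in $\Lambda_j+(q+1)S$, and $m$ must divide $(q+1)S$. This means that $P$ divides $i-j$. The converse is clear.
\end{proof}

For $i\not\equiv j\pmod P$, we denote by $\lambda(i,j)$ the longest common suffix of $\Lambda_i^\infty$ and $\Lambda_j^\infty$.

\subsection{The sequences $\xx_{k,m}$}

\begin{observation}\label{obs:family}
Let $t=10^{k-2}1$ with $k\geq2$.
\begin{enumerate}
\item A word is admissible if and only if it is binary and its digits $1$ are at least $k$ places apart. We have $S=1$, $P=km$ and $T(j)=\lceil j/k\rceil$.
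\item We have $U_j=U_{j-1}+U_{j-k}$ for $j\geq1$. Hence $U_j=j+1$ for $0\leq j\leq k$, and $U_{k-2+i}=k+\binom i2$ for $1\leq i\leq k+2$.
\item Every type has $e=\delta=1$. Hence $\rho(n)=U_{v(n)-k+1}$ and $v(n^+)=v(n)+1+qk$. If two integers have distinct levels and equal $\rho$, then both levels are below $k$ and $\rho=1$.
\item For $h\geq0$ and $1\leq i\leq k$, the word $\Lambda_{hk+i}$ ends in $(h-1)h^i$. Hence, for $j\geq 0$, the word $\lambda(j+k-1,j+k)$ is constant of length $\kappa_j$, and it is a proper suffix of both $\Lambda_{j+k-1}$ and $\Lambda_{j+k}$.
\end{enumerate}
\end{observation}

Indeed, Items 1 to 3 follow from $\tau=(10^{k-1})^\omega$, \eqref{eq:U} and \eqref{eq:rho}. Item~4 holds because $\Lambda_{hk+i}$ ends in $\Lambda_i+h$ and $\xx[0,U_i)=01^i$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:periods}}\label{sec:repetitions}

The key fact is that the first two periods of an overlap meet their first carry at the same moment.

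\begin{proposition}\label{pro:overlap}
Let $m\geq\sigma$. If an overlap of period $d$ occurs in $\xx$ at position $a$, then $a\geq1$, $\rho(a)=\rho(a+d)$, and $\min\{v(a),v(a+d)\}<p-1$.
\end{proposition}

\begin{proof}
Put $b=a+d$. The assumption says that $x(a)=x(b)$ and $L(a,b)>d$. Every digit is at most $\tau_1\leq S<m$, so a positive integer $n$ with $x(n)=0$ has at least two non-zero digits. Thus
\begin{equation}\label{eq:twodigits}
n\geq1\ \text{ and }\ x(n)=0\quad\Longrightarrow\quad n\geq U_{v(n)+1}.
\end{equation}

We first show that $d\geq\rho(a)$, which implies $a\geq1$. Otherwise \eqref{eq:copy} gives $x(d)=0$ and $v(b)=v(d)$. Then
$$L(b,0)\geq\min\{L(a,b),L(a,0)\}>d\geq U_{v(b)+1},$$
which contradicts Lemma~\ref{lem:right}. Next we exclude two cases.

\begin{description}
\item[Case $\rho(a)<\rho(b)$.] Put $r=\rho(a)$ and $j=v(r)\leq v(a)$. Since $L(a,b)>d\geq r$, Lemma~\ref{lem:right} shows that $a$ is hidden and that $b=a^++g$ with $0\leq g<U_{j+1}<\rho(a^+)$. Hence
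$$0=x(b)-x(a)=x(r)+x(g).$$
As $1\leq s(r)\leq S$, we have $g\geq1$. Since $g^+\leq U_{j+1}<\rho(a^+)$, formula \eqref{eq:copy} at $a^+$ gives $\rho(g)=\rho(b)>r$. Now \eqref{eq:copy} at $g$ gives $v(g+r)=j$ and $x(g+r)=0$. But $g+r<g^+\leq U_{j+1}$, which contradicts \eqref{eq:twodigits}.

\item[Case $\rho(b)<\rho(a)$.] Put $r=\rho(b)$, $j=v(r)$ and $n=a+r$. Then $v(n)=j$ and $n^+\leq a^+\leq b$. Lemma~\ref{lem:type} gives $j\leq v(b)<j+p$. Since $L(a,b)>d>r$, Lemma~\ref{lem:right} shows that $b$ is hidden and that
$$\rho(n)\leq b-n=d-r<L(n,0)\leq U_{j+1}.$$
So $n$ is hidden too, whence $v(n^+)>j+p$ and $\rho(n^+)>U_{j+1}$. In particular $b\neq n^+$, and thus $b=n^++g$ with $0<g<U_{j+1}$. By \eqref{eq:copy} at $n^+$, we get $v(b^+)=v(g^+)\leq j+1\leq v(b)+1$. This is impossible for a hidden $b$.
\end{description}

Hence $\rho(a)=\rho(b)$. Finally, suppose that $v(a),v(b)\geq p-1$, and take the least such $a$ for the given $d$. By Item~3 of Lemma~\ref{lem:type}, both levels equal some $j$. So $a$ and $b$ are preceded by the same word $\Lambda_j+x(a)$, and an overlap of period $d$ occurs at $a-U_j$. Both $a-U_j$ and $b-U_j$ have level at least $j$, which contradicts the choice of $a$.
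\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\geq\sigma$, and suppose that a factor of period $d$ and length $2d+U_{p-1}$ occurs at $a$. Then an overlap of period $d$ occurs at every point of $I=[a,a+U_{p-1})$. By Proposition~\ref{pro:overlap}, $(n+d)^+=n^++d$ for all $n\in I$.

Let $y$ be the last term of $a,a^+,a^{++},\dots$ that lies in $I$. It has the greatest level in $I$. The same iteration started at $a+d$ produces the same terms shifted by $d$, so $y+d$ has the greatest level in $I+d$. By Item~3 of Observation~\ref{obs:basic}, both levels are at least $p-1$. This contradicts Proposition~\ref{pro:overlap}.

It follows that $\CR^*(\xx)\leq2$. For $j\geq p-1$, the number $r=\rho(U_j)=U_{j+1}-U_j$ increases with $j$, by \eqref{eq:tail}. Hence $\xx[0,r)+1$ occurs both at $U_j$ and at $U_j+r=U_{j+1}$. These squares are arbitrarily long, so $\CR^*(\xx)=2$.

Now let $2\leq m\leq S$ and let $j$ be large. By the bijection in the proof of Lemma~\ref{lem:type}, there is an integer $n$ of type $(j,e,\delta,m-1)$ such that $r=\rho(n)$ satisfies $s(r)=m$. Since $c(n^+)-c(r)=mS$, the integer $n$ is hidden, and so $x(n^+)=x(n)$. Moreover $v(n^+)>j+p$, so $\rho(n^+)\geq U_{j+2}>r^+$. Thus a translate of $\xx[0,r)\,\xx[0,r^+)$ occurs at $n$.

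As $x(r)=0$, formula \eqref{eq:copy} at $r$ shows that this word has period $r$. Its length is $2r+\rho(r)$. We have $U_{j-p+1}\leq r<U_{j+1}$ and $\rho(r)\geq U_{j-2p+2}$ by Lemma~\ref{lem:type}. Since $U_{i+1}\leq(t_1+1)U_i$ for all $i$, we obtain $\rho(r)/r\geq(t_1+1)^{1-2p}$. Letting $j\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
We use Observation~\ref{obs:family} throughout. By Theorem~\ref{thm:main}, every exponent is at most $2+(k-1)/d\leq k+1$, and $\xx[1,k+2)=1^{k+1}$ attains this value. For $j\geq1$, the word $\xx[0,U_j)+1$ occurs at $U_{j+k-1}$ and at $U_{j+k}=U_{j+k-1}+U_j$. These two positions are preceded by the same $\kappa_j$ letters. This gives a non-constant factor of period $U_j$ and length $2U_j+\kappa_j$.

Conversely, let a non-constant word $w$ of period $d$ with $|w|>2d$ occur at $a$, and put $b=a+d$. By Proposition~\ref{pro:overlap}, $\rho(a)=\rho(b)$. If $v(a)=v(b)$, then an overlap of period $d$ would occur at $a'=a-U_{v(a)}$ with $v(a'),v(a'+d)\geq k$, which the same proposition forbids. So $v(a)$ and $v(b)$ are distinct and smaller than $k$.

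Let $i\geq1$ be least such that $y=a+i$ or $z=b+i$ has level at least $k$. At each of these $i$ steps, both levels grow by an amount congruent to $1$ modulo $k$. Therefore $v(y)\neq v(z)$, $\rho(y)\neq\rho(z)$, and $i\leq\min\{k-1,\mu\}$, where $\mu=\min\{v(y),v(z)\}$. If $b\leq y$, then $c=1$ on $(a,b]$ and $w$ is constant. Hence $y<b$, and
$$x(y)=x(z),\qquad L(y,z)>d-i=b-y.$$
Put $j=\max\{\mu-k+1,0\}$. Then $\min\{\rho(y),\rho(z)\}=U_j$ and $j+i\leq\mu$. Recall that all levels in $[b,z)$ are below $k$. We exclude three cases.

\begin{description}
\item[Case $v(z)<v(y)$ and $b<y^+$.] All levels in $[b,z]$ are below $v(y)$, so $d<\rho(y)$. By \eqref{eq:copy}, $x(d)=0$ and $v(d)=\mu$. So $d$ has at least two non-zero digits, and $d>U_{\mu+k}\geq U_{\mu+1}+i$. Then $L(z,0)\geq\min\{L(y,z),L(y,0)\}>d-i>U_{\mu+1}$, which contradicts Lemma~\ref{lem:right}.

\item[Case $v(z)<v(y)$ and $y^+\leq b$.] Lemma~\ref{lem:right} gives $b-y<U_j+U_{j+1}$. As $\rho(y)\geq U_{j+1}$, we get $0<z-y^+<U_j+i\leq U_\mu$. Item~1 of Observation~\ref{obs:basic} at $z$ then yields $v(y^+)<\mu$, a contradiction.

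\item[Case $v(y)<v(z)$ and $y^+<z$.] We have $y^+\leq b$, since otherwise $v(y^+)<k$ and so $y^+=y+1\leq b$. Thus $L(y,z)>\rho(y)$. By Lemma~\ref{lem:right}, $y$ is hidden and $0<z-y^+<U_{j+1}+i\leq U_{\mu+1}<\rho(y^+)$. Then \eqref{eq:copy} gives $v(z)=v(z-y^+)\leq\mu$, a contradiction.
\end{description}

The only remaining possibility is $z=y^+$, so $d=U_j$. Since $w$ is not constant, $j\geq1$. Thus $v(y)=j+k-1$ and $v(z)=j+k+qk$ for some $q\geq0$. We have $c(z)-c(U_j)=q+1$, and hence $s(z)-s(y)=-q$. So $m$ divides $q$. Consequently $y$ is not hidden, $L(y,z)=d$, and $|w|\leq2d+i$. Also $v(z)\equiv j+k\pmod P$, so the equality $\xx[a,y)=\xx[b,z)$ forces $i\leq\kappa_j$.
\end{proof}

\section{Proof of Theorems \ref{thm:exact} and \ref{thm:general}}\label{sec:complexity}

In this section $m\geq\sigma$. As is done in \cite{DKP} for $\xx_k$, we separate the left special factors that come from prefixes from the remaining ones.

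Let $a,b\geq1$ be occurrences of a non-empty factor $w$ such that $x(a-1)\neq x(b-1)$. Put $a_0=a$ and $a_{i+1}=a_i^+$, and define $b_i$ likewise.

\begin{proposition}\label{pro:LS}
There is a least $\ell$ with $\rho(a_\ell)\neq\rho(b_\ell)$. It satisfies $\ell\leq p-1$, and $v(a_i)\neq v(b_i)$ for all $i\leq\ell$. The offset $o=a_\ell-a=b_\ell-b$ is less than $pU_{p-1}$.

Write $\{a_\ell,b_\ell\}=\{y,z\}$ with $r=\rho(y)<r'=\rho(z)$. If $|w|>o$, then $v(y)\not\equiv v(z)\pmod P$, the word $\lambda=\lambda(v(y),v(z))$ has length $o$, and $w$ is a translate of $\lambda w'$, where one of the following holds.
\begin{description}
\item[(I)] The word $w'$ is a prefix of $\xx$.
\item[(II)] The pair $(y,z)$ is exceptional, and $w'$ is a prefix of $W_r$ with $r^+<|w'|\leq r'+\rho(r'-r)$. The longest common prefix of $w'$ and $\xx$ has length $r^+$.
\end{description}
\end{proposition}

\begin{proof}
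Since $c(a)\neq c(b)$, we have $v(a)\neq v(b)$. Suppose that $a_i-a=b_i-b=o_i$ for some $i\geq1$. All levels in $[a,a_i)$ are below $v(a_i)$. Hence Item~1 of Observation~\ref{obs:basic} gives $o_i<U_{v(a_i)}$ and $v(a)=v(U_{v(a_i)}-o_i)$. The same holds for $b$, so $v(a_i)\neq v(b_i)$.

Consequently, as long as $\rho(a_i)=\rho(b_i)$, Item~3 of Lemma~\ref{lem:type} shows that one of the two levels is at most $p-2$. Then $i\leq p-2$ and $\rho(a_i)<U_{p-1}$. This proves the first part.

If $|w|>o$, then $x(y)=x(z)$. The words $\Lambda_{v(y)}$ and $\Lambda_{v(z)}$ are longer than $o$, and their longest common suffix has length exactly $o$. This gives the claims on $\lambda$. The rest of $w$ has length at most $L(y,z)$. If this length is at most $L(y,0)$, we get (I). Otherwise Lemma~\ref{lem:exceptional} gives (II).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $j\geq0$, put $Y_j=\lambda(j+k-1,j+k)\,W_{U_j}$. We claim that the non-empty left special factors of $\xx_{k,m}$ are exactly the translates of the following words:
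\begin{description}
\item[(A)] the non-empty prefixes of $h^\ell\xx$, where $h\in\Z/m\Z$ and $0\leq\ell\leq k-1$;
\item[(B)] the prefixes of $Y_j$ with length in $I_j$, where $j\geq0$.
\end{description}

Take the positions $U_j$ with $j$ large. By Item~4 of Observation~\ref{obs:family}, they show that every letter is a left extension of every prefix of $\xx$. In particular, $\CC(1)=m$ and $\CC(2)=m^2$. They also show that $h-1$ and $h$ are left extensions of the prefixes of $h^\ell\xx$ for $1\leq\ell\leq k-1$. By Lemma~\ref{lem:exceptional}, there is an exceptional pair with levels $j+k-1$ and $j+k$. It has $r=U_j$, $r'=r^+=U_{j+1}$ and $\rho(r'-r)=U_{j-2k+2}$. So the words (B) are left special too.

Conversely, apply Proposition~\ref{pro:LS} to a left special factor $w$. For $i<\ell$, Item~3 of Observation~\ref{obs:family} shows that $\rho(a_i)=1$ and $v(a_i),v(b_i)<k$. Thus $o=\ell\leq k-1$ and the word $\xx[a,a+\ell)$ is constant. If $|w|\leq\ell$ or if (I) holds, we obtain a word (A).

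In case (II), $r$ and $r'$ are weights with $r<r'\leq r^+$. So $r=U_j$, $r'=U_{j+1}$ and $v(z)=j+k$ for some $j\geq0$. If $j\geq1$, then $v(y)=j+k-1$ and we obtain a word (B). If $j=0$, then $\lambda w'=0^\ell012$. This is the word (B) with $j=0$ when $\ell=k-1$, and it is a prefix of $0^{\ell+1}(\xx+1)$ when $\ell<k-1$. The claim is proved.

Next, suppose that $w$ is not a translate of a prefix of $\xx$. If $\ell\geq1$, then $\{c(a),c(b)\}=\{0,1\}$. If $\ell=0$, we are in case (II) and $w$ determines $j$. Then $\{c(a),c(b)\}$ equals $\{0,1\}$ or $\{T(j+k-1),T(j+k)\}$. So $w$ admits at most two unordered pairs of distinct left extensions, and therefore it has exactly two left extensions. By \eqref{eq:delta},
\begin{equation}\label{eq:classes}
\Delta\CC(n)=m\,(K_n+m-2),
\end{equation}
where $K_n$ is the number of words (A) and (B) of length $n$, counted up to translation.

Let $n\geq2$. A word $w_0\cdots w_{n-1}$ is determined up to translation by the word $\partial w$ with letters $1+w_{i-1}-w_i$, $1\leq i<n$. We have $\partial\xx=01\cdots$ and $\partial(h^\ell\xx)=1^{\ell-1}(h+1)01\cdots$ for $\ell\geq1$. In each of these words, exactly $\ell$ letters precede the first occurrence of $01$. Hence the words (A) with $\ell\leq n-2$ give $1+m\min\{n-2,k-1\}$ classes. If $n\leq k$, those with $\ell\geq n-1$ give $\partial w=1^{n-2}\gamma$ with any letter $\gamma$, and only $\gamma=0$ has already been counted. So the words (A) give $m(n-1)$ classes if $n\leq k$, and $m(k-1)+1$ classes if $n>k$.

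Every word (B) gives a new class. Indeed, for $j\geq1$, the first occurrence of $01$ in $\partial w$ locates $w'$, which is not a prefix of $\xx$ and determines $j$. For $j=0$ we have $n=k+2$, and $\partial w=1^{k-1}00$ avoids $01$, unlike all other words of this length in the list. Substituting into \eqref{eq:classes} proves the formula.

It remains to check the threshold. We have $I_0=\{k+2\}$, $I_j=\{2j+2\}$ for $1\leq j<k$, and $I_k=\{2k+3\}$. For $j>k$, the inequality $\max I_j<\min I_{j+1}$ is equivalent to $\kappa_j-\kappa_{j+1}\leq U_{j-k+1}$. The left side is $-1$ unless $k$ divides $j$. In that case $j\geq2k$, and the left side is $k-1<U_{j-k+1}$. Hence every $n\geq2k+4$ lies in at most one $I_j$. If $k=i(i+7)/2$ with $i\geq1$, then $I_{k+i}=\{k+\binom{i+3}2+i\}=I_k$, and so $\Delta\CC(2k+3)=m^2k+m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Proposition~\ref{pro:LS} to the left special factors of a large length $n$. The offset is bounded and $|w'|\leq r+U_{v(r)+1}$. So $r$ tends to infinity with $n$, and so do $v(y)$, $v(z)$ and $v(r)$. In particular, $w'$ begins with a long prefix of $\xx$. It follows that the decomposition $\lambda w'$ of a given factor is unique. Indeed, two offsets differing by $i>0$ would make $L(i,0)$ large, whereas $L(i,0)\leq U_{v(i)+1}$ is bounded.

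\medskip\noindent\emph{Item 1.} Let $w'$ be a long prefix of $\xx$. The positions $U_j$ with $j$ large show that every suffix of every $\Lambda_j^\infty$ can precede $w'$. So all words $\lambda(i,j)w'$ are left special. By uniqueness of the decomposition, the left extensions of such a word $\lambda w'$ are exactly the letters $\gamma$ for which $\gamma\lambda$ is a suffix of some $\Lambda_j^\infty$.

By Lemma~\ref{lem:left}, the suffixes of the words $\Lambda_j^\infty$ form a tree with $P$ infinite branches and no leaves. The number of children minus one, summed over its nodes, equals $P-1$. Hence the words of kind (I) and their translates contribute exactly $m(P-1)$ to \eqref{eq:delta}. This proves Item~1.

For Items 2 and 3, note that every exceptional pair with large levels, incongruent modulo $P$, makes all the corresponding words of kind (II) left special. Each such word, with its translates, adds at least $m$ to \eqref{eq:delta}.

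\medskip\noindent\emph{Item 2.} Let $\alpha=t_1\cdots t_g$. Consider any $y$ of large level and put $r=\rho(y)$. Since $\tau_p=0$, the type of $y$ has $e<p$. So the word \eqref{eq:tail}, of length $v(y)+1$, has the form
$$u\,\alpha^i\,1\,0^{v(r)},\qquad u=(t_f-\delta)t_{f+1}\cdots t_g,\quad 1\leq\delta\leq t_f,\quad 0\leq i<h.$$

Put $M=v(r^+)$. By Observation~\ref{obs:basic}, the digits of $r$ in places $M-1,\dots,v(r)+1$ spell a prefix of $\tau$. Moreover, $r^+$ arises from $r$ by raising the digit in place $M$ by one and clearing the lower digits. As the result is admissible, no longer block of digits of $r$ ending in place $v(r)+1$ spells a prefix of $\tau$. Now $\tau$ begins with $t_1>t_f-\delta$, and $\alpha$ is unbordered. So the block is $\alpha^i$, and
$$r^+=[u\,0^M]+U_M,\qquad v(y)=M+g-f.$$
The digit sum of $u$ is $s(r^+)-1$, and it determines $f$. Hence $r^+$ determines $v(y)$.

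Now let $(y,z)$ give a word of kind (II), and use primes for the data of $z$. Since $v(y)\neq v(z)$, we have $r^+\neq(r')^+$, so $r^+=r'$ by Lemma~\ref{lem:exceptional}. Thus $u$ and $u'\alpha^{i'}0$ coincide up to leading zeros. If they contained a non-zero digit, then both $u$ and $u'\alpha^{i'}$ would end in as many zeros as $\alpha$ does, which is impossible. Hence $r^+=r'=U_M$, and $f=f'$ is the index of the last non-zero digit of $\alpha$. So $v(y)=M+g-f$ and $v(z)=v(y)+1$ are determined by $M$.

As $M-v(r)=ig+1\leq p$, Lemma~\ref{lem:type} shows that $r'-r=\rho(r)$ has level $M-p$. Therefore
$$U_M<|w'|\leq U_M+U_{M-p+1}-U_{M-p}\leq U_{M+1}-U_{M-p}.$$
Since $z+r$ is hidden, $c(z^+)\equiv T(M-p)\pmod m$, which gives $x(z^+)=x(z)+\sigma$. As $\rho(z^+)\geq U_{M-p+1}$, the word $w'$ is a prefix of $\xx[0,U_M)(\xx+\sigma)$.

So the words of kind (II) with a given $M$ are prefixes of a single word, and each has exactly two left extensions. Their lengths lie between $U_M$ and $U_{M+1}-U_{M-p}+pU_{p-1}$. For large $M$ these ranges are disjoint and separated by gaps. Each range contains such a length, by Item~3 of Lemma~\ref{lem:exceptional} with $r=U_{M-1}$ and $r'=U_M$. This proves Item~2.

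\medskip\noindent\emph{Item 3.} For $t=2020101202$ and large $M$, formula \eqref{eq:tail} provides the following two pairs $(y,z)$.
$$
\begin{array}{c|c|c|l}
 & (e,\delta)&\text{level}&\text{value of }\rho\\ \hline
y&(10,1)&M-1&r=[1\,0^{M-1}]\\
z&(8,2)&M+1&r'=[002\,0^{M-1}]\\ \hline
y&(3,2)&M+2&r=[00101202\,0^{M-5}]\\
z&(8,1)&M&r'=[102\,0^{M-2}]
\end{array}
$$
In the first pair, $r'<r^+=U_M$ and $r'+\rho(r'-r)=U_M+U_{M-1}$. In the second, $r^+=r'=U_M+2U_{M-2}$, because $202$ is a prefix of $\tau$. Both pairs can be made exceptional. In both, the levels differ by $2$, so they are incongruent modulo $P$.

The first pair gives words of kind (II) for all $|w'|\in(U_M,U_M+U_{M-1}]$. The second gives one with $|w'|=U_M+2U_{M-2}+1$. Since $U_{M-1}\geq2U_{M-2}+2U_{M-4}$, this value lies in the former interval, at a distance from both ends that tends to infinity. The offsets are bounded, so we obtain two words of kind (II) of the same length $n$. They have different values of $r^+$, and hence $\Delta\CC(n)\geq m(P-1)+2m$.
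\end{proof}

\section{Proof of Theorem \ref{thm:sums}}\label{sec:sums}

We use Items 1 and 2 of Observation~\ref{obs:family}. The least integer with three non-zero digits is
$$N=U_{2k}+U_k+U_0=(k+1)(k+6)/2.$$
Clearly $0,1\notin J_1+J_1$. We distinguish cases according to $s(n)$.

\begin{description}
\item[Case $s(n)$ even.] We have $n=n+0\in J_0+J_0$. If $n>0$, splitting off one weight of its representation shows that $n\in J_1+J_1$.

\item[Case $n=U_j$.] If $j\geq1$, then $n=U_{j-1}+U_{j-k}\in J_1+J_1$. In a decomposition of $n$ in $J_0+J_0$, both summands are positive. The two least positive elements of $J_0$ are $k+2$ and $k+4$. This settles all $n\leq2k+5$.

Let $n\geq2k+6$ and $j\leq2k$. The numbers $n-(k+2)$ and $n-(k+4)$ are at least $k+2$, and weights in that range differ by at least $3$. So one of the two numbers is not a weight. Being smaller than $N$, it belongs to $J_0$, and thus $n\in J_0+J_0$. For $j>2k$ we use
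$$U_j=(U_{j-1}+U_{j-2k-1})+(U_{j-k-1}+U_{\max\{j-3k,0\}}),$$
where both brackets are greedy representations.

\item[Case $s(n)=h\geq3$ odd.] Let $n=U_{j_1}+\dots+U_{j_h}$ be the greedy representation, with $j_1<\dots<j_h$. Suppose first that $j_i>(i-1)k$ for some $i$, and take the least such $i$. Replacing $U_{j_i}$ by $U_{j_i-1}$ gives the greedy representation of a number $a\in J_1$. Also $b=n-a=U_{\max\{j_i-k,0\}}\in J_1$. Now move from $a$ to $b$ the weight $U_{j_h}$ if $i<h$, and the weight $U_0$ if $i=h$. Both representations remain greedy, so $n\in J_0+J_0$ as well.

Otherwise $j_i=(i-1)k$ for all $i$. The three smallest weights add up to
$$N=(U_{2k-1}+U_{k-2})+(U_{k+1}+U_0).$$
The other $h-3$ weights can be distributed between the brackets arbitrarily, and both representations remain greedy. Hence $n\in J_0+J_0$, and also $n\in J_1+J_1$ if $h\geq5$.
\end{description}

It remains to decide when $N\in J_1+J_1$. The summands must be weights not exceeding $U_{2k}=N-k-2$, so both are at least $k+2$. The weights between $k$ and $U_{2k}$ are the numbers $k+\binom i2$ with $1\leq i\leq k+2$. Thus $N\in J_1+J_1$ exactly when
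$$\binom{k+2}2+2=\binom i2+\binom{i'}2$$
for some $i,i'\geq1$, the bounds $i,i'\leq k+2$ being automatic. This equation is equivalent to
$$2k^2+6k+13=(i+i'-1)^2+(i-i')^2.$$
Every representation of an odd number as a sum of two squares has this form, which completes the proof.\qed

\section{Comments and open problems}

\begin{itemize}
\item The constant $U_{p-1}$ in Theorem~\ref{thm:main} is optimal for integer bases. By Theorem~\ref{thm:periods}, it is also optimal for $t=10^{k-2}1$ and every $m$, even if only large periods are considered. We do not claim that it is optimal for every $t$.

\item For $m<\sigma$, Theorem~\ref{thm:main} gives only a lower bound on the asymptotic critical exponent. We leave its exact value for $p\geq2$ open.

\item Proposition~\ref{pro:LS} describes the left special factors for every $t$ and every $m\geq\sigma$. It would be interesting to derive from it a necessary and sufficient condition on $t$ for the conclusion of Item~2 of Theorem~\ref{thm:general}.

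\item The isolated exception in Theorem~\ref{thm:sums} does occur. For $k=2,4,5$, the numbers $12$, $25$, $33$, respectively, are missing from $J_1+J_1$. For $k=3$ there is no such exception, since $18=9+9$.
\end{itemize}

\end{document}
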